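# Accuracy of the WKB series to all orders: uniform bounds for the general quartic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the WKB quantization rule of order $2K$ for every confining quartic potential. In units of the level spacing it is at most an absolute constant times the sum of $\sqrt{K+1}\,(2K)!\,(\hbar/d)^{2K+1}$ and an explicit tunneling term, where $d$ is a classical action between turning points. The constant does not depend on the potential, on $\hbar$, on the level or on the order. The bound holds down to the bottom of the wells, and up to the top of the barrier as long as $d$ exceeds a fixed multiple of $\hbar$. Neither $d$ nor the tunneling exponents can be improved. At high energies we obtain the leading term of the error of the optimally truncated series. It vanishes for a discrete set of asymmetries, where the exponent of the error improves by a factor of at least $\sqrt2$.

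## 1. Introduction

The WKB quantization rule is the first term of a series in $\hbar$ that generally diverges. In applications one needs to know how far off a given level is at a given order. The natural unit for this error is the mean level spacing (Prosen and Robnik [2]), since a larger error confuses neighbouring levels.

Vraničar and Robnik [1] studied this question numerically, up to the fourth order for the homogeneous quartic potential and up to the second order for an asymmetric double well. They found that the error decreases at high energy and that each correction gains many digits. Below the barrier they quantized the wells separately and assumed that the resulting error is exponentially small. They noted that a rigorous interpretation of this rule was missing.

Much is known when the potential is fixed and a limit is taken. The series is asymptotic at every fixed order (Helffer and Robert [3], Colin de Verdière [4]). For analytic Hamiltonians, on regular energy intervals, it gives the levels up to $O(e^{-c/\hbar})$ with an unspecified small $c$ (Duraffour [5]). The exact WKB method expresses the quantization condition through Borel sums and relates their singularities to classical actions (Balian, Parisi and Voros [6], Voros [7], Delabaere, Dillinger and Pham [8], Nikolaev [9]; for recent work on quartic potentials see Okun and Burke [10] and Dersy and Schwartz [11]). At fixed potential and energy this theory predicts the exponents found below. To our knowledge, however, no bound is available that has these exponents and holds at all orders with constants independent of the potential and the energy. The difficulty is that turning points coalesce and the Stokes graph changes as the parameters vary.

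In this paper we prove such a bound. Firstly, in section 2, we estimate the remainder of the WKB series uniformly over all quartic potentials. Secondly, in section 3, we deduce the accuracy of the levels above and below the barrier; the main results are (3.7) and (3.8). In section 4 we find the leading term of the error at high energies. The uniform estimates on which everything rests are derived in the appendices.

We use the description of WKB periods by cross-ratios due to Gaiotto, Moore and Neitzke [12], Iwaki and Nakanishi [13] and Allegretti [14]. The idea of recovering the periods from their jumps goes back to Voros [7] and was developed by Ito, Mariño and Shu [15].

## 2. General quartic potential and semiclassical methods

After shifting and rescaling the coordinate and the energy, every confining quartic Hamiltonian takes the form

$$H=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}+V(x),\qquad V=x^4+\lambda x^3-2\mu x^2, \tag{2.1}$$

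with real $\lambda,\mu$. The potentials of [1] are $\lambda=\mu=0$ and $\mu=1$. The exact levels are $E_0<E_1<\dots$. With $t=1/\hbar$ and $Q=2(V-E)$ the Schrödinger equation reads $\psi''=t^2Q\psi$.

We assume that $E$ is not a critical value of $V$, so the four turning points (the zeros of $Q$) are simple. A *well* is a real interval between two turning points on which $Q<0$. The letters $C,c,C_0,C_1$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$.

The WKB terms are defined by $\sigma_0'^2=-Q$ and $\sum_{j=0}^k\sigma_j'\sigma_{k-j}'+\sigma_{k-1}''=0$. Integrating around a well we put

$$\Theta_K=\sum_{k=0}^K S_k\hbar^{2k-1},\qquad S_k=\frac{(-1)^k}{2}\oint d\sigma_{2k},\qquad S_0=\int_{\rm well}\sqrt{-Q}\,dx. \tag{2.2}$$

The quantization rule of order $2K$ is $\Theta_K=\pi(n+\frac12)$. The left side grows by $\pi$ from one WKB level to the next. The mismatch of this equation at an exact level, divided by $\pi$, therefore measures the error in units of the level spacing.

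We measure lengths in the complex plane with the metric $|Q|^{1/2}|dx|$. Let $h$ be the distance from the well to the nearer of the other two turning points. Let $\ell\ge h$ be the distance from the pair of its endpoints to those two turning points. We define

$$d=\min(2\ell,4h),\qquad \varepsilon_K=\sqrt{K+1}\,(2K)!\left(\frac{\hbar}{d}\right)^{2K+1}. \tag{2.3}$$

Below the barrier $d=2h=2\int_{\rm barrier}\sqrt Q\,dx$. By Stirling's formula $\varepsilon_K\ge e^{-d/\hbar}$ for all $K$. For $d\ge\hbar$ the *optimal truncation* $K=\lfloor d/2\hbar\rfloor$ gives $\varepsilon_K\le Ce^{-d/\hbar}$.

We need three groups of known facts. They also hold for complex $Q$ with simple zeros.

**Geodesics** (Strebel [16], Bridgeland and Smith [17]). Two points are joined by exactly one geodesic, and it is the shortest path. A geodesic that joins two turning points and avoids the others is a *saddle connection*. There are at most six, and two of them have at most one common point. Each lifts to a cycle $\beta$ on the curve $y^2=Q$. Its period $Z_\beta=\oint_\beta\sqrt Q\,dx$ has modulus twice the length. The periods of a basis of cycles are local coordinates on the space of polynomials $Q$ modulo affine changes of $x$ that preserve $Q\,dx^2$.

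The well is a saddle connection. Its cycle $\gamma$ has $Z_\gamma=-2iS_0$, and we follow it continuously when $Q$ is made complex. We call a saddle connection $\beta$ *long* if the intersection number $\langle\gamma,\beta\rangle$ is nonzero, and *neutral* otherwise.

A long connection either joins an end of the well to one of the other turning points, or joins those two and crosses the well. Hence $|Z_\beta|\ge d$. The only neutral ones are the well and, possibly, a connection disjoint from it between the other two turning points.

**Trajectories** [13,16,17]. The curves ${\rm Im}(e^{i\theta}\int\sqrt Q\,dx)={\rm const}$ are the trajectories of direction $\theta$. They reach infinity along $\arg x=(\pi j-\theta)/3$, with $j$ taken mod 6. The two ends of an infinite geodesic made of trajectories have different $j$.

We call $\theta$ *regular* if no saddle connection is a trajectory. The trajectories then fill six half-planes and three strips. These form the sides and diagonals of a triangulation $\mathcal T(\theta)$ of the hexagon with vertices $j$. Each strip $e$ contains one saddle connection, and their cycles $\beta_e$ form a basis. The number $\langle\beta_e,\beta_{e'}\rangle$ is $\pm1$ if $e$ and $e'$ lie in a common triangle, with sign given by their cyclic order, and is zero otherwise.

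**Cross-ratios** [13,14]. Let $\psi_j$ be the solution decaying in direction $j$, and let $W_{jk}$ be the Wronskian of $\psi_j$ and $\psi_k$. Put

$$X(i,j,k,l)=\frac{W_{ij}W_{kl}}{W_{jk}W_{il}}. \tag{2.4}$$

If $e=(i,k)$ is the diagonal of the quadrilateral $(i,j,k,l)$ in $\mathcal T(\theta)$, let $X^\theta_{\beta_e}=X(i,j,k,l)$. Extend this multiplicatively to all cycles. The $\beta_e$ can be oriented, with all $e^{i\theta}Z_{\beta_e}$ on the same side of the real axis, so that for fixed $Q$ and $t\to\infty$ along $\arg t=\theta$,

$$g^\theta_\alpha:=X^\theta_\alpha\, e^{tZ_\alpha}\to1,\qquad \log g_\gamma^\theta\sim2i\sum_{k\ge1}S_kt^{1-2k}. \tag{2.5}$$

Suppose $\theta$ crosses the direction of a single saddle connection $\beta$, oriented so that $e^{i\theta}Z_\beta>0$. Then one diagonal flips and

$$X_\alpha\longmapsto X_\alpha\,(1+X_\beta)^{\pm\langle\alpha,\beta\rangle}. \tag{2.6}$$

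The new ingredient is a uniform form of (2.5), proved in appendices A and B. *Let $\theta$ be regular, $|\arg t-\theta|\le\pi/8$ and $d|t|\ge C_1$. Then the Wronskians of the edges of $\mathcal T(\theta)$ do not vanish, and for every saddle connection $\beta$*

$$|g^\theta_\gamma-1|\le\frac{C}{d|t|},\qquad |g^\theta_\beta|\asymp1. \tag{2.7}$$

*If $m$ is the smallest $|Z_\beta|$ among all saddle connections and $m|t|\ge C_1$, then also*

$$|g^\theta_\beta-1|\le \frac{C}{m|t|}. \tag{2.8}$$

The point of (2.7) is that the periods of the neutral connections, which may be arbitrarily small, do not appear in it.

We now estimate the remainder of the series. Suppose first that $Q$ is *generic*, meaning that no two saddle connections have the same direction. Such $Q$ are dense, because distinct connections have non-proportional cycles and the periods are coordinates.

Put $t_0=C_1/d$ and $f(t)=\log g_\gamma^{\arg t}(t)$ for $|t|\ge t_0$. By (2.6), $f$ is holomorphic except on the rays $tZ_\beta>0$ with $\beta$ long. There are at most ten of these rays, and on each of them $f$ jumps by

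$$J=\pm\langle\gamma,\beta\rangle\log(1+X_\beta).$$

We take $C_1$ large. Then by (2.7) the function $J(u)$ is holomorphic within an angle $\pi/8$ of its ray, with $|J(u)|\le Ce^{-{\rm Re}(uZ_\beta)}$. Since $f\to0$ at infinity, Cauchy's formula gives

$$f(t)=\frac1{2\pi i}\sum_{\rm rays}\int_{|u|>t_0}\frac{J(u)\,du}{u-t}+\frac1{2\pi i}\oint_{|u|=t_0}\frac{f(u)\,du}{t-u}. \tag{2.9}$$

We insert

$$\frac1{t-u}=\sum_{j<2K}\frac{u^j}{t^{j+1}}+\frac{(u/t)^{2K}}{t-u}$$

and estimate the last term for $|t|\ge2t_0$.

If a ray makes an angle less than $\delta=1/(4\sqrt{2K+1})$ with $t$, we turn it away from $t$ by $\delta$, adding an arc of the circle $|u|=t_0$. This device is familiar from error bounds for integrals (Boyd [18]). Now $|t-u|\ge|t|\sin\delta$ on every ray, so each ray contributes at most

$$\frac{C\,(2K)!}{\sin\delta\,(d|t|\cos\delta)^{2K+1}}\le \frac{C\sqrt{K+1}\,(2K)!}{(d|t|)^{2K+1}}.$$

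The circle and the arcs contribute at most $C(t_0/|t|)^{2K+1}$. This obeys the same bound, because $C_1^{2K}\le e^{C_1}(2K)!$.

The resulting expansion is thus asymptotic, so its coefficients are those of (2.5). In particular, $2iS_k$ is the moment of order $2k-2$ of the density in (2.9). We obtain

$$|S_k|\le \frac{C(2k-2)!}{d^{2k-1}}\quad(k\ge1),\qquad \Big|f(t)-2i\sum_{k=1}^KS_kt^{1-2k}\Big|\le\frac{C\sqrt{K+1}\,(2K)!}{(d|t|)^{2K+1}}. \tag{2.10}$$

Both $d$ and $S_k$ are continuous in $Q$, and for regular $\theta$ the triangulation is stable under small changes of $Q$. Hence (2.10) holds for all $Q$. It also holds for the limits of $f$ on either side of a ray.

For real $Q$ and $t>0$ we define the *exact phase* of the well by $\varphi=S_0t+\frac12{\rm Im}f$, where $f$ is taken from either side of the real axis. Then

$$|\varphi-\Theta_K|\le C\varepsilon_K\qquad\text{for all }K\ge0,\ \text{ if } d\ge2C_1\hbar. \tag{2.11}$$

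## 3. Single-well and asymmetric double-well quartic potential

We now relate the exact phases to the spectrum. The asymmetry enters through the action around infinity,

$$\Delta=\frac12\Big|\oint_{|x|\gg1}\sqrt Q\,dx\Big|=\frac{\pi}{\sqrt2}\Big|\lambda\Big(\mu+\frac{\lambda^2}{8}\Big)\Big|, \tag{3.1}$$

which does not depend on $E$. We keep the real polynomial $Q$ fixed and let $t\ge2t_0$ vary.

We may assume that no trajectory of direction $0$ joins a real and a complex turning point. If such a connection $\beta$ persisted on an open set of real $Q$, then $\beta$ and its mirror image would have identical periods. This is impossible, since periods are coordinates. Moreover, the value of $t$ at which $E$ is the $n$th level is continuous in $Q$, so the final inequalities extend to the excluded cases.

The trajectories of direction $0$ cross a well at right angles and are symmetric under conjugation. In the upper half-plane each of them ends at a complex turning point $z$ or in one of the directions $1,2$. Directions $0$ and $3$ are excluded, because both ends would then have the same $j$. There are three cases.

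**I.** There is one well, and a trajectory from it ends at $z$. It is unique, and being perpendicular to the well it has length $h$. The other two trajectories from $z$ form a geodesic, so they end in the directions $1$ and $2$. The well is therefore divided between the strips $(1,5)$ and $(2,4)$.

**II.** There is one well, and no trajectory from it ends at $z$. Replacing $x$ by $-x$ if necessary, all of them lie in the strip $(1,5)$. Then $\theta=0$ is regular, the well is the saddle connection of this strip, and $X_\gamma^{\pm1}=X(5,0,1,3)$.

**III.** There are two wells. The barrier and the two trajectories rising from its ends form a geodesic. Hence the right well lies in the strip $(1,5)$ and the left well in the strip $(2,4)$.

In cases I and III the triangulations on the two sides of $\theta=0$ are mirror images. We use the side on which the third diagonal is $(1,4)$, and write

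$$X_R=X(5,0,1,4),\qquad X_L=X(2,3,4,1),\qquad 1/P=X(1,2,4,5).$$

Choose a projective coordinate on the space of solutions such that $W_{jk}\propto w_j-w_k$, with $w_1=0$ and $w_4=\infty$. Then

$$X_R=\frac{w_5-w_0}{w_0},\qquad X_L=\frac{w_3-w_2}{w_2},\qquad P=-\frac{w_5}{w_2}.$$

Complex conjugation replaces each index $j$ by $-j$, and substitution gives

$$|X_R|^2=|X_L|^2=1+P,\qquad X(5,0,1,3)=\frac{X_R(1+X_L)}{1+P+X_L}. \tag{3.2}$$

Thus $P$ is real. It is positive, since it never vanishes and is positive for large $t$ by (2.5). We put

$$R=(1+P)^{-1/2},\qquad X_{R,L}=R^{-1}e^{2is\varphi_{R,L}},\qquad \Theta=\varphi_R+\varphi_L .$$

The sign $s=\pm1$ and the branches are fixed so that, as $t\to\infty$, each phase approaches $t$ times the width of its strip.

The ratio $X_R/X_L$ contains only the Wronskians $W_{j,j+1}$. These equal their leading WKB values exactly (appendix A), and the cycle of this ratio is the loop around infinity. Hence

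$$\varphi_R-\varphi_L=\pm\Delta t. \tag{3.3}$$

In case I the well crosses each of the three strips once, so $X_\gamma^{\pm1}=X_RX_L/P$. Therefore $\Theta$ is the exact phase of the well. By (2.7), $P\asymp e^{\pm4ht}$. The upper sign applies, because $|X_RX_L/P|=1+1/P$ is bounded.

In case III, $\varphi_R$ and $\varphi_L$ are the exact phases of the two wells, and $P\asymp e^{\pm2ht}$. Here the lower sign applies, because $|X_R|^2=1+P$ is bounded.

In case II we let $\Theta$ be the exact phase of the well. Altogether,

$$R\asymp e^{-2h/\hbar}\ \ ({\rm I}),\qquad R:=0\ \ ({\rm II}),\qquad 1-R\asymp e^{-2h/\hbar}\ \ ({\rm III}). \tag{3.4}$$

To number the levels we use the phase of Milne [19]. Since $W_{15}\neq0$, the solution $\psi_1$ is not a multiple of a real one. Its argument is therefore strictly monotone on the real line, with a finite total change $M$ that is continuous in $t$.

Real solutions have the form $|\psi_1|\sin(\arg\psi_1-{\rm const})$, up to a factor. By Sturm's theorem the number of levels below $E$ is $\lceil M/\pi\rceil-1$, and $E=E_n$ exactly when $M=\pi(n+1)$.

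The ratio $\psi_1/\psi_5$ tends to $W_{10}/W_{50}$ as $x\to+\infty$, and to $W_{13}/W_{53}$ as $x\to-\infty$. Hence $X(5,0,1,3)=-e^{\pm2iM}$. Comparison with (3.2) gives

$$M=\frac\pi2+\Theta-\arg\left(1+Re^{2i\varphi_L}\right) \tag{3.5}$$

up to a constant multiple of $\pi$. The opposite sign of $M$ is excluded because $M\ge0$ and $\Theta\to\infty$.

The constant is fixed by letting $t\to\infty$ with $\cos S_0t$ bounded away from zero in each well. The classical leading-order count of levels is then $\sum_{\rm wells}\lfloor S_0t/\pi+\frac12\rfloor$ (Olver [20], Fedoryuk [21]). Equation (3.5) gives the same count, so the constant is zero.

At $E=E_n$, equation (3.5) implies $|\Theta-\pi(n+\frac12)|<\pi/2$ and $\cos\Theta+R\cos(\varphi_R-\varphi_L)=0$. By (3.3) this means

$$\Theta=\pi\Big(n+\frac12\Big)+(-1)^n\arcsin\Big(R\cos\frac\Delta\hbar\Big). \tag{3.6}$$

Conditions of this form are known from the exact WKB method [7,8]. What we add is the uniform control (2.11) and (3.4) of their ingredients.

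In case III the same equation reads $2\cos\varphi_R\cos\varphi_L=(1-R)\cos(\Delta/\hbar)$. Let $a\le b$ be the moduli of these two cosines. Then $ab\le Ce^{-2h/\hbar}$, and (3.3) gives $|\sin(\Delta/\hbar)|\le a+b\le2b$. So $a$ is bounded both by $Ce^{-h/\hbar}$ and by $Ce^{-2h/\hbar}/|\sin(\Delta/\hbar)|$.

Combining these facts with (2.11), we obtain the main result.

> *There are absolute constants $C_0$ and $C$ with the following property. Let $\lambda,\mu,\hbar$ be arbitrary, and let $E_n$ be an exact level that is not a critical value of $V$ and at which $d\ge C_0\hbar$. Let $K\ge0$ be arbitrary. If there is one well at the energy $E_n$, then*
>
> $$\Big|\Theta_K(E_n)-\pi\Big(n+\frac12\Big)\Big|\le C\left[\varepsilon_K+\Big|\cos\frac\Delta\hbar\Big|\,e^{-2h/\hbar}\right]. \tag{3.7}$$
>
> *If there are two wells, then for at least one of them*
>
> $$\min_{j\in\mathbb Z}\Big|\Theta_K(E_n)-\pi\Big(j+\frac12\Big)\Big|\le C\left[\varepsilon_K+\min\left(e^{-h/\hbar},\frac{e^{-2h/\hbar}}{|\sin(\Delta/\hbar)|}\right)\right]. \tag{3.8}$$

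The condition $d\ge C_0\hbar$ costs nothing, since otherwise $\varepsilon_K\ge e^{-C_0}$ and a bound of this form is uninformative. No lower bound on $n$ or $S_0$ is required. The result thus includes the ground state, and the energies at which a second well is about to appear.

Inequality (3.8) justifies the separate quantization of the wells used in [1]. When $|\sin(\Delta/\hbar)|$ is not small, neglecting tunneling costs only $e^{-d/\hbar}$, the size of the optimal truncation bound.

We next show that these bounds cannot be essentially improved. In case III the only long connection is the barrier. This remains true for nearby $Q$, since the barrier meets the wells at angles $3\pi/2$. The function $f$ is odd, so the two rays in (2.9) contribute equally to $S_k$. By (2.8), as $k\to\infty$ at fixed $Q$,

$$|S_k|=\frac1{2\pi}\int_{t_0}^\infty u^{2k-2}\log(1+P(u))\,du+O(t_0^{2k-1})=\frac{(2k-2)!}{2\pi d^{2k-1}}\,(1+o(1)). \tag{3.9}$$

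Take a symmetric double well, and let $\hbar\to0$ through values for which a fixed $E$ below the barrier is a level. Applying (3.8) with $K+1$ shows that the error at order $2K$ is $|S_{K+1}|\hbar^{2K+1}(1+o(1))$. So $\varepsilon_K$ is sharp up to the factor $\sqrt{K+1}$.

The tunneling exponents are attained as well. If $\sin(\Delta/\hbar)=0$ in case III, then $a=b\asymp e^{-h/\hbar}$, which is much larger than $e^{-d/\hbar}$. The last term of (3.7) is attained at high energies, as we show next.

## 4. High energy accuracy for the homogeneous and the general quartic potential

Let $\lambda,\mu,\hbar$ be fixed and $n\to\infty$. In this section the implied constants may depend on these three parameters. After rescaling $x$ by $E^{1/4}$, the polynomial $Q$ approaches the homogeneous one, so we are in case I.

The shift $x\to x-\lambda/4$ removes the cubic term and leaves the quadratic term $-(2\mu+3\lambda^2/8)x^2$. The integral for $2h$ follows from that for $S_0$ by $x\to ix$, which reverses the sign of this term. The linear term does not contribute at first order, by parity. Expanding the integrals gives

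$$\left.\begin{matrix}S_0\\ 2h\end{matrix}\right\}=\frac{\Gamma(1/4)^2}{3\sqrt\pi}E^{3/4}\pm\frac\kappa2E^{1/4}+O(E^{-1/4}),\qquad \kappa=\frac{\pi^{3/2}(16\mu+3\lambda^2)}{2\,\Gamma(1/4)^2}. \tag{4.1}$$

The expansion of $S_0$ is the one given in [1].

The connections from $z$ to the ends of the well are diagonals of flat rectangles with sides $h$ and $(S_0\pm\Delta)/2$. Hence $d=\sqrt{4h^2+(S_0-\Delta)^2}$ for large $E$. By (3.7) with $K=0$ we have $S_0/\hbar=\pi(n+\frac12)+O(1/n)$, and so

$$\frac{2h}{\hbar}=\pi\Big(n+\frac12\Big)-\frac{\kappa E_n^{1/4}}{\hbar}+O(n^{-1/3}),\qquad \frac d\hbar=\sqrt2\,\pi n+O(n^{1/3}). \tag{4.2}$$

Here $m/\hbar$ is of order $n$, so (2.8) gives $R=e^{-2h/\hbar}(1+O(1/n))$.

We choose $K=\lfloor d(E_n)/2\hbar\rfloor$ and convert the error of the phase into an error of the energy. For complex $E'$ near $E$, the action $d$ is the smallest modulus of four periods whose logarithmic derivatives are $O(1/E)$. On a disc $|E'-E|\le cE/k$ we therefore have $d(E')\ge(1-1/2k)\,d(E)$. Cauchy's inequality and (2.10) then give

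$$|S_k'(E)|=O\!\left(\frac{k\,(2k-2)!}{E\,d^{2k-1}}\right).$$

Within one level spacing of $E_n$ we have $2K\le d/\hbar+O(1)$, and there

$$\sum_{k=1}^Kk\,(2k-2)!\,(\hbar/d)^{2k-1}=O(1/n).$$

Indeed, the first half of this sum decreases geometrically and the remaining terms are exponentially small.

Consequently $\Theta_K'=(\pi/DE)(1+O(1/n))$ on this interval, where $DE=\pi\hbar/S_0'(E_n)$ is the mean level spacing. The rule $\Theta_K=\pi(n+\frac12)$ thus has exactly one solution $E_n^{\rm WKB}$ there. From (2.11), (3.6) and (4.2) we find

$$\frac{E_n-E_n^{\rm WKB}}{DE}=\frac{(-1)^n}{\pi}\cos\frac{\Delta}{\hbar}\,\exp\!\left[-\pi\Big(n+\frac12\Big)+\frac{\kappa E_n^{1/4}}{\hbar}\right]\left(1+O(n^{-1/3})\right)+O(e^{-d/\hbar}). \tag{4.3}$$

For $\lambda=\mu=0$ the leading term is the correction found by Balian, Parisi and Voros [6].

It was observed in [1] that the spectra of the double well and of the homogeneous potential do not approach each other. Equation (4.3) shows that their WKB errors do not become comparable either. If $\cos(\Delta/\hbar)\ne0$, their ratio at equal $n$ grows like $\exp(\kappa E_n^{1/4}/\hbar)$.

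The exceptions are the asymmetries

$$\lambda\Big(\mu+\frac{\lambda^2}{8}\Big)=\sqrt2\,\hbar\Big(j+\frac12\Big),\qquad j\in\mathbb Z. \tag{4.4}$$

For these the first term of (4.3) vanishes for every $n$. The error is then at most $\exp[-\sqrt2\,\pi n+O(n^{1/3})]$, instead of $\exp[-\pi n+O(n^{1/3})]$.

## 5. Conclusions

The accuracy of the WKB rule for a quartic potential is governed by three classical actions. The action $d$ controls the divergence of the series, $h$ controls tunneling and reflection above the barrier, and $\Delta$ controls the interference between the two sides of the potential. In terms of these, (3.7) and (3.8) bound the error at every order with constants common to all quartic potentials. This turns the numerical findings of [1] into uniform estimates with sharp exponents.

We have not computed $C_0$ and $C$, and appendix B obtains one of the constants by compactness. Nor have we shown that the factor $\sqrt{K+1}$ is necessary. For polynomials of higher degree, clusters of more than two turning points can form away from the well, and appendix B would need an extension.

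## Appendix A. Uniform estimates of the cross-ratios

We prove (2.7) and (2.8), first for generic $Q$.

### A.1 A direction far from all saddle connections

Put $\eta=\pi/50$. There are at most six saddle directions mod $\pi$, and $12\eta<\pi/4$. So there is a direction $\theta_*$ with $|\theta_*-\theta|\le\pi/8$ that differs from all of them by at least $\eta$. For every $\theta'$ between $\theta$ and $\theta_*$ we have $|\arg t-\theta'|\le\pi/4$.

Consider a strip $e$ of $\mathcal T(\theta_*)$. Let $\xi=\int\sqrt Q\,dx$, measured from the midpoint of its saddle connection, and let $\zeta=e^{i\theta_*}\xi$. The two turning points lie at $\pm\zeta_0$, with $|\zeta_0|=|Z_{\beta_e}|/4$ and $\eta\le\arg\zeta_0\le\pi-\eta$. The midline of the strip is the real axis $\zeta=s$.

A straight ray that leaves one of these turning points at an angle less than $\eta$ to the boundary of the strip meets no turning point. Hence $x(\xi)$ continues analytically to the complement of the two wedges $\pm\{\zeta_0+u:\ \eta\le\arg u\le\pi-\eta\}$. The distance from the point $s$ to the wedges is

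$$r(s)\ge c\,(|s|+|Z_{\beta_e}|).$$

On the disc of radius $r(s)$ about this point $x(\xi)$ is univalent, since two points with the same image would give a geodesic loop. By the Kraus–Nehari theorem [22], the Schwarzian derivative at the centre obeys $|\{x,\xi\}|\le6/r(s)^2$. Dumas [23] uses this theorem in the same way for quadratic differentials.

The substitution $\psi=Q^{-1/4}u$ gives, on the midline,

$$\frac{d^2u}{d\xi^2}=(t^2+v)u,\qquad |v|=\tfrac12|\{x,\xi\}|\le\frac{C}{(|s|+|Z_{\beta_e}|)^2}. \tag{A.1}$$

Let $u_\pm$ be the solutions with $u_\pm e^{\pm t\xi}\to1$ as $s\to\pm\infty$. Put $\omega_e=W(u_+,u_-)/2t$. Since ${\rm Re}(t\xi)$ increases along the midline, the kernel of the usual Volterra equation is bounded by $|v|/|t|$ (Olver [20], chapter 6). Iteration gives

$$u_\pm e^{\pm t\xi}=1+O\Big(\frac1{|ts|}\Big),\qquad \frac{u_\pm'}{t}\,e^{\pm t\xi}=\mp1+O\Big(\frac1{|ts|}\Big)\qquad\text{for }\pm s|t|\ge1, \tag{A.2}$$

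$$|\omega_e-1|\le\frac{C}{|tZ_{\beta_e}|}\qquad\text{if }|tZ_{\beta_e}|\ge1. \tag{A.3}$$

For long $\beta_e$ this yields $\omega_e=1+O(1/d|t|)$. For neutral $\beta_e$ we show in appendix B that $|\omega_e|\asymp1$.

The limit of $\psi_jQ^{1/4}\exp(t\int\sqrt Q\,dx)$ is the same along all trajectories ending in direction $j$, because the asymptotics of $\psi_j$ is uniform in a sector (Sibuya [24]). So each Wronskian of an edge equals its leading WKB value times $\omega_e$. For a side of the hexagon the trajectory can be moved arbitrarily deep into its half-plane. The same estimate then gives $\omega=1$ exactly.

In (2.4) the normalizations of the $\psi_j$ cancel. The leading WKB values combine to $e^{-tZ_{\beta_e}}$, in accordance with (2.5). By the rule for intersection numbers,

$$g_\alpha^{\theta_*}=\prod_e\omega_e^{\pm\langle\alpha,\beta_e\rangle}. \tag{A.4}$$

For saddle connections the exponents are at most 2 in modulus, so $|g_\beta^{\theta_*}|\asymp1$. For neutral $\alpha$ only long $\beta_e$ occur in (A.4), so $g_\alpha^{\theta_*}=1+O(1/d|t|)$. If $m|t|\ge C_1$, then (A.3) applies to all strips and gives (2.8) at $\theta_*$.

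### A.2 Passage to the given direction

Moving from $\theta_*$ to $\theta$ involves at most six flips (2.6), each with $|\arg(tZ_\beta)|\le\pi/4$. We check that each flip preserves the three estimates just obtained, with larger constants.

If $\beta$ is long, then $|X_\beta|\le Ce^{-d|t|/\sqrt2}$. Every $g_\alpha$ of a saddle connection then changes by a factor $1+O(1/d|t|)$.

If $\beta$ is neutral, then $g_\alpha$ does not change for neutral $\alpha$. Also $X_\beta=e^{-tZ_\beta}(1+O(1/d|t|))$. Since $\frac12\le|1+e^{-u}|\le2$ for $|\arg u|\le\pi/4$, the other $g_\alpha$ change by factors of modulus $\asymp1$. If $m|t|\ge C_1$, these factors are $1+O(1/m|t|)$.

The Wronskian of the new diagonal is nonzero, by the identity $W_{ik}W_{jl}=W_{jk}W_{il}\,(1+X(i,j,k,l))$.

This proves the claims for generic $Q$. Under a small perturbation saddle connections persist, $d$ and $m$ vary continuously, and $\mathcal T(\theta)$ is unchanged. So the inequalities pass to all $Q$. The Wronskians are holomorphic in $t$ and not identically zero, so they remain nonzero in the limit by Hurwitz's theorem (after increasing $C_1$).

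## Appendix B. Narrow strips

We show that $|\omega_e|\asymp1$ for neutral $\beta_e$ once $d|t|$ is large. By (A.3) we may assume that $|tZ_{\beta_e}|$ is bounded by an absolute constant.

If the claim fails, there is a sequence with $d|t|\to\infty$ along which $\omega_e\to0$ or $\omega_e\to\infty$. Replacing $Q$ by $t^2Q$, we may take $t=1$. The midline then makes an angle of at most $\pi/4$ with the real $\xi$-axis.

**Reduction to the harmonic oscillator.** Translate $x$ so that the ends of $\beta_e$ are $\pm p$. Call the other turning points $q,q'$, with $|q|\le|q'|$. The distance between $\pm p$ is bounded, while their distance from $q$ is at least $d/2\to\infty$.

This forces $|q/p|\to\infty$. Otherwise we could rescale to $p=1$ with $q$ bounded. The metric would then be a multiple of

$$\left|\frac{(x^2-1)(x-q)(x-q')}{1+|q'|}\right|^{1/2}|dx| .$$

These polynomials have nonzero limits along subsequences. So in this metric the distance from $1$ to $-1$ is bounded below and that from $1$ to $q$ is bounded above, a contradiction.

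A linear change of variable now gives

$$Q\,dx^2=(y^2-\nu)(1-\epsilon_1y)(1-\epsilon_2y)\,dy^2,\qquad|\epsilon_2|\le|\epsilon_1|,\quad\epsilon_1^2\nu\to0 .$$

The distance between $\pm\sqrt\nu$ is $\asymp|\nu|$, so $\nu$ is bounded. The distance from these points to $1/\epsilon_1$ is $O(|\epsilon_1|^{-2})$, so $\epsilon_1\to0$. Along a subsequence the equation therefore converges locally uniformly to

$$\psi''=(y^2-\nu)\psi. \tag{B.1}$$

The midlines are geodesics that start at a bounded distance from $\pm\sqrt\nu$. By the Arzelà–Ascoli theorem a subsequence converges to a shortest line $\Gamma$ of the limit metric. Since $r(s)\ge c|s|$, each half of $\Gamma$ is a trajectory of (B.1).

**The limit of the Wronskian.** By (A.2), for a large fixed $s_0$ the Cauchy data of $Q^{-1/4}u_\pm$ at $s=\pm s_0$ are bounded and bounded away from zero. So along a subsequence these solutions converge to nonzero solutions of (B.1). By (A.2) again, the limits decay along the respective ends of $\Gamma$.

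Hence $\omega_e$ has a finite limit. If this limit is zero, a single solution of (B.1) decays along both ends of $\Gamma$.

The two ends lie in different Stokes sectors. Otherwise they would be parallel rays at bounded distance from each other, whereas $\Gamma(s)$ and $\Gamma(-s)$ are at distance $2s$. A solution of (B.1) decays in two sectors only if these are opposite and it is a Hermite function. After replacing $y$ by $iy$ if necessary, $\nu$ is a positive odd integer and the two sectors contain the real half-axes.

In that case $\Gamma$ is a trajectory through the midpoint of the segment $[-\sqrt\nu,\sqrt\nu]$. This segment is the only saddle connection of (B.1), and $\xi$ is imaginary on it. The trajectory of direction $0$ through its midpoint is the imaginary axis. Turning the direction by at most $\pi/4$ crosses no saddle direction, so the ends remain in the sectors around $\pm i\infty$. This contradicts the location of the ends just found, and completes the proof.
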